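# Terstiege's theorem via degenerate planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local Kudla–Rapoport identity for $GU(1,2)$ at an odd inert prime. We slice a lattice along a *degenerate* plane, whose special cycle has no horizontal part. Both sides of the identity then become sums over the Bruhat–Tits tree. Two elementary moves reduce their comparison to the matrix $\operatorname{diag}(1,1,p^{2r+1})$.

## 1. Introduction

Let $p$ be an odd prime. Put $E=\mathbb Q_{p^2}$, $O=\mathbb Z_{p^2}$, $k=\overline{\mathbb F}_p$ and $W=W(k)$. We use the setting of [KR1] and [T]:

- $\mathcal N$ is the Rapoport–Zink space over $W$ of principally polarized $p$-divisible groups with $O$-action of signature $(1,2)$, with a height zero quasi-isogeny to a fixed supersingular $\mathbb X$. Its universal group is $X$.
- $\overline Y$ is the canonical lift of the group $\overline{\mathbb Y}$ of signature $(0,1)$.
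- $\mathbb V=\operatorname{Hom}_O(\overline{\mathbb Y},\mathbb X)\otimes\mathbb Q$, with the hermitian form $h(x,y)=y^*\circ x\in E$, where $y^*$ is the adjoint for the polarizations.
- For $S\subset\mathbb V$, the cycle $\mathcal Z(S)\subset\mathcal N$ is the locus where every $x\in S$ extends to a homomorphism $\overline Y\to X$.

For a nonsingular $T\in\operatorname{Herm}_3(O)$, the representation density $\alpha_p(1_{3+r},T)$ is a polynomial in $\xi=(-p)^{-r}$. Minus its derivative at $\xi=1$ is denoted by $\alpha_p'(1_3,T)$.

**Theorem** (Terstiege [T, Theorem 0.1]). *Let $j_1,j_2,j_3\in\mathbb V$. Suppose that $T=(h(j_a,j_b))$ is nonsingular and integral (integrality is automatic if the three cycles meet). Then*
$$
\chi\big(\mathcal O_{\mathcal Z(j_1)}\otimes^{\mathbb L}\mathcal O_{\mathcal Z(j_2)}\otimes^{\mathbb L}\mathcal O_{\mathcal Z(j_3)}\big)=\frac{\alpha_p'(1_3,T)}{\alpha_p(1_3,1_3)}.
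$$

The global theorem of [T] is deduced from this identity by uniformization [T, §7]. That deduction is unchanged.

### Previous proofs

Kudla and Rapoport [KR1] proved the case $T\not\equiv0\pmod p$, using quasi-canonical liftings and a computation of Zink with displays. Terstiege built on their result. He determined the special fibres of special divisors using displays, proved that difference divisors are regular, and evaluated both sides explicitly, case by case.

The simplest proof I know is that of Li and Zhang [LZ], which works in every dimension. They fix a nondegenerate lattice of corank one and split both sides into horizontal and vertical parts. The horizontal part is identified with a sum of quasi-canonical lifting cycles and evaluated using [KR1]. The vertical parts are compared by Fourier analysis, using the functional equation of the Siegel series. All of these steps are present in dimension three. Later work, such as [HSY], [HLSY] and [Lu], treats ramified primes and other levels.

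### What is new

The theorem is known; the contribution is the proof, which concerns dimension three only. It has three new ingredients.

1. We fix a lattice in a **degenerate** plane. For a parity reason its cycle is purely vertical (Lemma 4), so there is no horizontal part to compute.
2. The density has an expansion of the same shape as the intersection number. This comes down to the fact that a finite tree has Euler characteristic one (Proposition 6).
3. Such expansions are triangular. This lets us move any lattice, in two steps, to one with Gram matrix $\operatorname{diag}(1,1,p^{2r+1})$ (§5).

We use no quasi-canonical liftings, displays, difference divisors, Fourier transforms or functional equation. We use no result of [T], and **we do not assume the case proved by Kudla and Rapoport**: it is reproved along with the rest. Everything quoted is listed in §2, and none of it computes an intersection number.

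Several ideas are borrowed. Fixing a corank one lattice, the function $f_\Lambda$ below, and the use of Tate modules come from [LZ]. Detecting multiplicities with test divisors occurs in [T] and [HSY], and the sum over intermediate lattices in §4 parallels the difference cycles of [HSY]. Divisors of isotropic vectors on the Drinfeld half-plane appear in [Sa].

## 2. Standard facts

### 2.1. Lattices

The space $\mathbb V$ has dimension three and determinant of odd valuation [KR1, §1]. We call $h(x,x)$ the *norm* of $x$. For a lattice $L\subset \mathbb V$, let $L^\vee$ be its dual and $\operatorname{val}L$ the valuation of its Gram determinant. If $L$ is *integral*, meaning $L\subset L^\vee$, let $t(L)\in\{1,2,3\}$ be the corank of $h$ on $L/pL$.

The *vertex lattices* are those with Gram matrix $\operatorname{diag}(1,1,p)$, always denoted by $A$, and those with Gram matrix $\operatorname{diag}(p,p,p)$, always denoted by $\Lambda$. Thus $\Lambda=p\Lambda^\vee$. Joining $\Lambda$ to $A$ when $\Lambda\subset A$ gives the Bruhat–Tits tree of $SU(\mathbb V)$; see [V, §3].

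**(T1)** The integral lattices strictly containing $\Lambda$ are its $p^3+1$ neighbours $A$. They correspond to the isotropic lines $A/\Lambda$ in the nondegenerate hermitian $\mathbb F_{p^2}$-space $\Lambda^\vee/\Lambda$, with form $ph\bmod p$.

**(T2)** The $p+1$ neighbours $\Lambda$ of $A$ correspond to the isotropic lines $\Lambda/pA^\vee$ in the nondegenerate hermitian plane $\overline A=A/pA^\vee$, with form $h\bmod p$.

**(T3)** The vertex lattices containing an integral lattice $L$ form a finite nonempty subtree $\mathcal T(L)$.

For (T3), rescaling an orthogonal basis of $L$ produces one such lattice, and all of them lie in $L^\vee$. Any two vertices lie in an apartment, with vertices $A_i=\langle p^ie,y,p^{-i}e'\rangle$ and $A_i\cap A_{i+1}$. The vertices of this apartment that contain a given vector form an interval, which gives connectedness.

For $w\in\mathbb V$, put
$$
f_\Lambda(w)=\begin{cases}1-p^2&\text{if }w\in\Lambda,\\ 1&\text{if }w\notin\Lambda\text{ and }\Lambda+Ow\text{ is integral},\\ 0&\text{otherwise.}\end{cases}
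$$
This function is supported on $\Lambda^\vee$.

A *degenerate plane* is a subspace $P=e^\perp$ with $e\ne0$ isotropic. In any hermitian space, if $e$ is isotropic and $y\perp e$, then
$$
\det\operatorname{Gram}(e,y,w)=-h(y,y)\,h(w,e)\,h(e,w).\tag{1}
$$
So every $y\in P\setminus Ee$ has norm of odd valuation. In particular,
$$
h(M,M)\subset pO\quad\text{for every integral lattice }M\subset P.\tag{2}
$$
Lattices in $P$ always have rank two. Given $P$, every lattice $L\subset\mathbb V$ can be written as $M+Ow$ with $M=L\cap P$.

### 2.2. Densities

Put $\mu(L)=0$ if $L$ is not integral. For integral $L$, put
$$
\mu(L)=1,\quad 1+p,\quad (1+p)(1-p^2)\qquad\text{for }t(L)=1,\,2,\,3\text{ respectively}.
$$
If $L$ has Gram matrix $T$, then
$$
\frac{\alpha_p'(1_3,T)}{\alpha_p(1_3,1_3)}=\partial\mathrm{Den}(L):=\sum_{L'\supset L}\mu(L').\tag{3}
$$
This is the usual reduction to primitive densities, in the form given in [CY] and [LZ, §3.5]. We recall the argument.

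Sort the isometric embeddings $L\to O^s$ by the preimage $L'\subset\mathbb V$ of $O^s$. Changing from a basis of $L$ to one of $L'$ contributes the Jacobian $[L':L]^{3-s}$. By Hensel's lemma, primitive embeddings of $L'$ can be counted modulo $p$. One chooses $3-t(L')$ orthonormal vectors, and then $t(L')$ independent vectors spanning a totally isotropic subspace of their orthogonal complement. With $\xi=(-p)^{3-s}$, this gives
$$
\alpha_p(1_s,T)=\sum_{L\subset L'\subset L'^\vee}\xi^{2\operatorname{length}(L'/L)}\prod_{i=-3}^{t(L')-1}\big(1-(-p)^i\xi\big).
$$
At $\xi=1$, the factors with $i<0$ give $\alpha_p(1_3,1_3)$ and the factor with $i=0$ vanishes. Differentiating yields (3).

### 2.3. The space $\mathcal N$

**(N1) Divisors** [KR1, §2.1, Proposition 3.5]. The space $\mathcal N$ is separated, locally formally of finite type, and formally smooth of relative dimension two over $W$. For every $x\ne0$, the cycle $\mathcal Z(x)$ is a Cartier divisor, possibly empty.

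**(N2) Points** [KR1, §2.1, Lemma 3.9, Proposition 3.10]. The $O$-action grades covariant Dieudonné modules as $D=D_0\oplus D_1$. Evaluation at a generator $\bar1_0$ of $D(\overline{\mathbb Y})_0$ identifies $\mathbb V\otimes_OW$ with the degree zero part of the isocrystal of $\mathbb X$. Extend $h$ to this space, linearly in the first variable and Frobenius-linearly in the second. For a $W$-lattice $B$, put $B^\vee=\{u:h(u,B)\subset W\}$.

For $z\in\mathcal N(k)$ with Dieudonné module $D$, let $B_z$ be the image of $D_1$ under Verschiebung. Then $D_0=B_z^\vee$. The map $z\mapsto B_z$ is a bijection onto the set of $W$-lattices $B$ with $B\subset B^\vee$ of colength one. Moreover, $z\in\mathcal Z(x)$ if and only if $x\in B_z$. (In [KR1], points are labelled by $D_0$ and the form is $ph$.)

**(N3) The reduced locus** ([V]; see [KR1, §2.2]). Each $C_\Lambda:=\mathcal Z(\Lambda)_{\rm red}$ is a smooth projective irreducible curve, and these curves are the irreducible components of $\mathcal N_{\rm red}$. Each $B_z\cap\mathbb V$ is a vertex lattice, and each $A$ arises in this way from exactly one $z$.

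It follows that $C_\Lambda\subset\mathcal Z(S)$ if and only if $S\subset\Lambda$. For a lattice $L\subset\mathbb V$, the scheme $\mathcal Z(L)_{\rm red}$ is a finite union of such curves and of points. It is empty if $L$ is not integral.

**(N4) Uniformization** ([RZ, Theorem 6.30], [V, §6]). Étale locally, $\mathcal N$ with its $p$-divisible group is the completion of an integral Picard modular surface along its supersingular locus. We need one consequence. Let $R$ be the completed local ring of $\mathcal N$ at a $k$-point, and regard $X$ as a $p$-divisible group over $\operatorname{Spec}R$. If $X$ is supersingular at a prime $\mathfrak p\ni p$, then $\mathfrak p$ contains the ideal of $\mathcal N_{\rm red}$.

**(N5) Grothendieck–Messing theory** [Me]. Let $\mathcal D$ be the degree zero part of the Dieudonné crystal of $X$. It has rank three, and its Hodge filtration $\operatorname{Fil}$ has rank two. At $z$, these are
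$$
B_z/pB_z^\vee\subset B_z^\vee/pB_z^\vee .
$$
Put $\omega=(\mathcal D/\operatorname{Fil})^{-1}$.

Let $S_0\subset S$ be a thickening with nilpotent divided powers. Lifts of a map $S_0\to\mathcal N$ to $S$ correspond to lifts of $\operatorname{Fil}$, since the polarization determines the filtration in degree one. If $S_0$ maps to $\mathcal Z(x)$, then $x$ defines a section $x(\bar1_0)$ of $\mathcal D$ over $S$, which we also denote by $x$. A lift lies in $\mathcal Z(x)$ if and only if its filtration contains this section.

## 3. The geometric side

For a basis $j_1,j_2,j_3$ of a lattice $L$, write $\operatorname{Int}(L)$ for the Euler characteristic in the theorem. Proposition 5 will show that it is finite and independent of the basis. It is zero if $L$ is not integral.

**Lemma 1.** *If $t(L)=1$ and $\operatorname{val}L=2r+1$, then $\mathcal Z(L)\cong\operatorname{Spec}W/p^{r+1}$, and*
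$$
\operatorname{Int}(L)=r+1=\partial\mathrm{Den}(L).
$$

*Proof.* Write $L=\langle x_1,x_2,p^ry\rangle$, where $x_1,x_2,y$ have Gram matrix $\operatorname{diag}(1,1,p)$. By (N2), $\mathcal Z(x_1,x_2)$ has a single point, given by
$$
B=\langle x_1,x_2,y\rangle_W,\qquad B^\vee=\langle x_1,x_2,y/p\rangle_W.
$$
A deformation over $k[\varepsilon]$ inside $\mathcal Z(x_1,x_2)$ must have $\operatorname{Fil}=\langle x_1,x_2\rangle$, so it is trivial. Hence the complete local ring of $\mathcal Z(x_1,x_2)$ is a quotient of $W$. It is cut out by two equations in a ring of dimension three, so it equals $W$.

Since $p>2$, (N5) applies to $W/p^n\to k$. It shows that $p^ry$ lifts over $W/p^n$ exactly when $p^ry\in\langle x_1,x_2\rangle_W+p^nB^\vee$, that is, when $n\le r+1$. This determines $\mathcal Z(L)$. The three equations given by any basis of $L$ therefore form a regular sequence, and $\operatorname{Int}(L)=r+1$.

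Finally, the integral lattices containing $L$ are $\langle x_1,x_2,p^iy\rangle$ for $0\le i\le r$, and each has $\mu=1$. ∎

**Lemma 2** (cf. [H, §4]). *Let $I_x$ be the ideal of $\mathcal Z(x)$, where $x\neq0$. Then $I_x/I_x^2\cong\omega|_{\mathcal Z(x)}$.*

*Proof.* Apply (N5), with trivial divided powers, to the thickening defined by $I_x^2$. On this thickening, the image of $x$ in $\mathcal D/\operatorname{Fil}$ is a section of $\omega^{-1}$ whose zero scheme is exactly $\mathcal Z(x)$. It therefore generates the line bundle $\omega^{-1}\otimes I_x/I_x^2$. ∎

The next formula appears in [LZ, §6]. We prove it directly.

**Lemma 3.** *For $w\ne0$, the line bundle $\mathcal O(\mathcal Z(w))$ has degree $f_\Lambda(w)$ on $C=C_\Lambda$.*

*Proof.* If $\Lambda+Ow$ is not integral, then $\mathcal Z(w)$ misses $C$. If $\Lambda+Ow=A$, then $C\cap\mathcal Z(w)$ is a nonempty subscheme of $\mathcal Z(A)$, which is a reduced point by Lemma 1. If $w\in\Lambda$, then by Lemma 2 it suffices to show that $\deg\omega|_C=p^2-1$.

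Put $U=(\Lambda^\vee/\Lambda)\otimes_{\mathbb F_{p^2}} k$, with the form $\bar h=ph\bmod p$. The adjoints $x^*:X\to\overline Y$, for $x$ in a basis of $\Lambda$, define a morphism of crystals on $C$, and so a map
$$
\pi:\mathcal D|_C\longrightarrow\mathcal O_C^3\cong U\otimes\mathcal O_C .
$$
At a point $z$, the map $x^*$ is $u\mapsto h(u,x)$. Thus $\pi$ is induced by the last inclusion in the chain
$$
\Lambda_W\subset B_z\subset B_z^\vee\subset\Lambda_W^\vee,
$$
where each step has colength one. Hence $\ell=\pi(\operatorname{Fil})$ and $\mathcal U=\pi(\mathcal D)$ are subbundles of ranks one and two, and $\omega^{-1}|_C\cong\mathcal U/\ell$.

By (N2), the morphism $C\to\mathbb P(U)$ defined by $\ell$ is a bijection onto the Fermat curve $\bar h(u,u)=0$, which has degree $p+1$. It is also injective on tangent vectors. Indeed, over $k[\varepsilon]$ the map $\pi$ is constant, and $\operatorname{Fil}$ contains the sections $x\in\Lambda$, which span $\ker\pi$. So $\operatorname{Fil}=\pi^{-1}(\ell)$, and $\ell$ determines the deformation by (N5). The morphism is therefore a closed immersion, and $\deg\ell=-(p+1)$.

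Fibre by fibre, $\mathcal U$ is the kernel of $\bar h(\,\cdot\,,\ell)$. Since $\bar h$ is Frobenius-linear in the second variable, $(U\otimes\mathcal O_C)/\mathcal U\cong\ell^{-p}$. Hence $\deg\mathcal U=p\deg\ell$, and
$$
\deg\omega^{-1}|_C=(p-1)\deg\ell=1-p^2.\qquad∎
$$

**Lemma 4.** *Let $M$ be a lattice in a degenerate plane. Then the ideal of $\mathcal N_{\rm red}$ is locally nilpotent on $\mathcal Z(M)$. Thus $\mathcal Z(M)$ is a scheme of dimension at most one.*

*Proof.* Let $R$ be as in (N4), and let $\mathfrak p$ be a prime containing the ideal of $\mathcal Z(M)$. Let $K$ be an algebraic closure of the fraction field of $R/\mathfrak p$. The elements of $M$ give homomorphisms $\overline Y\to X$ over $R/\mathfrak p$, and so we have an injection
$$
M\hookrightarrow H:=\operatorname{Hom}_O(\overline Y_K,X_K).
$$
It respects the hermitian forms, up to the unit by which polarizations may be scaled.

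Suppose that $\operatorname{char}K=0$. Then $H=\operatorname{Hom}_O(T_p\overline Y_K,T_pX_K)$ has rank three, and it is self-dual because the polarizations are principal. Choose independent $e,y\in M$ with $e$ in the radical of $M$. Formula (1), applied in $H\otimes\mathbb Q$, shows that $h(y,y)$ has even valuation. Applied in $\mathbb V$, it shows that this valuation is odd. This is a contradiction.

So $\operatorname{char}K=p$. Since $H$ has $O$-rank at least two, the slope $\frac12$ part of $X_K$ has height at least four, out of a total of six. The other slopes occur in dual pairs, and each has even height because $O$ acts. Their total height is thus divisible by four, so it is zero. Hence $X_K$ is supersingular, and $\mathfrak p$ contains the ideal of $\mathcal N_{\rm red}$ by (N4). As this holds for all $R$ and $\mathfrak p$, the lemma follows. ∎

**Proposition 5.** *The number $\operatorname{Int}(L)$ is finite and independent of the basis of $L$. For each lattice $M$ in a degenerate plane $P$, there are integers $m_\Lambda$ such that*
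$$
\operatorname{Int}(M+Ow)=\sum_{\Lambda\supset M}m_\Lambda f_\Lambda(w)\qquad\text{for all }w\notin P.
$$

Such sums are finite, since $f_\Lambda(w)\neq0$ forces $\Lambda+Ow$ to be a vertex lattice containing $M+Ow$.

*Proof.* By Lemma 4 and (N3), $\mathcal Z(L)$ is a proper scheme killed by a power of $p$. This gives finiteness.

For independence of the basis, we use Serre's filtration of the Koszul complex [Se, Chapter IV]. Let $I$ be the ideal of $\mathcal Z(L)$. The derived tensor product is represented by
$$
K_\bullet=\bigotimes_{a=1}^3\,[I_{j_a}\to\mathcal O_{\mathcal N}].
$$
For large $n$, the subcomplex with terms $I^{n-r}K_r$ is exact. Indeed, it is locally the degree $n$ part of the Koszul complex of the Rees algebra $\bigoplus_i I^i$ on its three generators of degree one. The homology of that complex is finitely generated and killed by these generators, so it vanishes in large degrees. One $n$ works everywhere because $\mathcal Z(L)$ is quasi-compact.

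Pass to the quotient by this subcomplex and filter by powers of $I$. By Lemma 2, $K_r|_{\mathcal Z(L)}$ is a sum of $\binom3r$ copies of $\omega^{r}$. Therefore
$$
\chi(K_\bullet)=\sum_{r=0}^3(-1)^r\binom3r\sum_{i=0}^{n-r-1}\chi\big(\omega^r\otimes I^i/I^{i+1}\big)\qquad(n\gg0).
$$
The right side does not involve the basis.

Now use a basis $x,y,w$ with $M=\langle x,y\rangle$. By Lemma 4, the equations of $\mathcal Z(x)$ and $\mathcal Z(y)$ form a regular sequence. So their derived intersection is $\mathcal Z(M)$, a scheme of pure dimension one. Its components are the $C_\Lambda$ with $\Lambda\supset M$. Let $m_\Lambda$ be their multiplicities.

Choose a quasi-compact open $Q\subset\mathcal Z(M)$ containing the finitely many components that meet $\mathcal Z(w)$. In the Grothendieck group of coherent sheaves on $Q$, we have $[\mathcal O_Q]=\sum m_\Lambda[\mathcal O_{C_\Lambda\cap Q}]$ modulo classes of points. The additive function $\chi(-\otimes^{\mathbb L}\mathcal O_{\mathcal Z(w)})$ vanishes on points. By Lemma 3, it takes the value $f_\Lambda(w)$ on $\mathcal O_{C_\Lambda\cap Q}$. ∎

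We will not need to compute the multiplicities $m_\Lambda$.

## 4. The analytic side

**Proposition 6.** *Let $M$ be a lattice in a degenerate plane $P$. Let $n_\Lambda$ be the number of lattices $M'$ with $M\subset M'\subset\Lambda\cap P$. Then*
$$
\partial\mathrm{Den}(M+Ow)=\sum_{\Lambda\supset M}n_\Lambda f_\Lambda(w)\qquad\text{for all }w\notin P.
$$

*Proof.* Fix $P$. For any lattice $L=M+Ow$ with $M=L\cap P$, put
$$
G(L)=\sum_{\Lambda\supset M}f_\Lambda(w).
$$
This does not depend on the choice of $w$, and it vanishes unless $L$ is integral. It suffices to prove, for all $L$, that
$$
G(L)=\sum_{L'\supset L,\ L'\cap P=M}\mu(L').\tag{4}
$$
Indeed, summing (4) over the lattices $M'+Ow$ with $M\subset M'\subset P$ gives the proposition.

For $m\in M/pM$, put $L_m=M+O\,\frac{w+m}{p}$. If $L'\supsetneq L$ and $L'\cap P=M$, then $L'/L$ is cyclic, so $L'$ contains exactly one of these $p^4$ lattices. By induction on $\operatorname{val}L$, (4) therefore follows from
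$$
G(L)-\sum_{m\in M/pM}G(L_m)=\mu(L)\qquad\text{for integral }L.\tag{5}
$$

*The case $t(L)\le2$.* No $L_m$ is integral. Otherwise $h(w+m,L)\subset pO$, which with (2) would give $t(L)=3$. Also, no $\Lambda$ contains $L$, so the tree $\mathcal T(L)$ is a single vertex $A$. Thus $G(L)$ counts the $\Lambda$ with $M\subset\Lambda\subset A$.

By (2), the image of $M$ in $\overline A$ is zero or an isotropic line. If it is zero, then $G(L)=p+1$, and $t(L)=2$ because the image of $L$ has dimension at most one. If it is a line, then $G(L)=1$. The image of $L$ is not totally isotropic, so it is then all of $\overline A$, and $t(L)=1$. In both cases (5) holds.

*The case $t(L)=3$.* For $S\subset\Lambda$, put
$$
d_\Lambda(S)=\#\{A\supset\Lambda:\ S\subset pA^\vee\}.
$$
This is the number of isotropic lines in $\Lambda^\vee/\Lambda$ orthogonal to $p^{-1}S$. We express all three terms of (5) using these numbers.

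For $A\in\mathcal T(L)$, the image of $L$ in $\overline A$ is totally isotropic. So $A$ has degree $p+1$ in $\mathcal T(L)$ if $L\subset pA^\vee$, and degree one otherwise. Let $a$ be the number of $A$ of the first kind, and let $b$ be the number of $\Lambda\supset L$. Counting vertices minus edges in $\mathcal T(L)$ gives $b-pa=1$. Since $\sum_{\Lambda\supset L}d_\Lambda(L)=(p+1)a$, we get
$$
\sum_{\Lambda\supset L}\big(p+1-p\,d_\Lambda(L)\big)=p+1.\tag{6}
$$

Next consider $G(L)$. Each $\Lambda\supset L$ contributes $1-p^2$. The other nonzero terms equal $1$, and come from $\Lambda'\supset M$ for which $A=\Lambda'+L$ is a vertex of degree one in $\mathcal T(L)$. Let $\Lambda$ be the neighbour of $A$ in $\mathcal T(L)$. Then $M\subset\Lambda\cap\Lambda'=pA^\vee$. Conversely, each $A\supset L$ with $M\subset pA^\vee$ and $L\not\subset pA^\vee$ gives $p$ such lattices $\Lambda'$. Hence
$$
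G(L)=\sum_{\Lambda\supset L}\big(1-p^2+p\,d_\Lambda(M)-p\,d_\Lambda(L)\big).\tag{7}
$$

Finally consider $\sum_m G(L_m)$. A lattice $\Lambda\supset M$ contributes only if some $w+m$ lies in $p\Lambda^\vee=\Lambda$, that is, only if $\Lambda\supset L$. For $x\in\Lambda$, the number $d_\Lambda(x)$ is $p^3+1$, $1$ or $p+1$, according as $x/p$ is zero, nonzero isotropic or anisotropic in $\Lambda^\vee/\Lambda$. In each case
$$
p\,f_\Lambda(x/p)=p+1-d_\Lambda(x).
$$
Fix $\Lambda\supset L$ and a neighbour $A$. The condition $w+m\in pA^\vee$ is one affine linear equation for $m\in M/pM$. It has $p^2$ solutions if $M\not\subset pA^\vee$, has $p^4$ solutions if $L\subset pA^\vee$, and has none otherwise. Summing over $A$ gives
$$
\sum_m d_\Lambda(w+m)=p^2\big(p^3+1-d_\Lambda(M)\big)+p^4d_\Lambda(L).
$$
Consequently,
$$
\sum_mG(L_m)=\sum_{\Lambda\supset L}\big(p^3-p+p\,d_\Lambda(M)-p^3d_\Lambda(L)\big).\tag{8}
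$$

Subtract (8) from (7). The terms involving $M$ cancel, and by (6) what remains is
$$
(1-p^2)\sum_{\Lambda\supset L}\big(p+1-p\,d_\Lambda(L)\big)=(1-p^2)(1+p)=\mu(L).\qquad∎
$$

## 5. Proof of the theorem

Put $\delta(L)=\operatorname{Int}(L)-\partial\mathrm{Den}(L)$. By (3), we must show that $\delta=0$. We know that $\delta(L)=0$ if $L$ is not integral or if $t(L)=1$.

**Lemma 7.** *Suppose that $\delta$ vanishes on all lattices of valuation less than $v$. Let $L$ be integral of valuation $v$, and let $e\ne0$ be isotropic. Write $L=M+Ow$ with $M=L\cap e^\perp$, and scale $e$ so that $h(w,e)=1$. Let*
$$
w'\in w+p^{-1}(M+Oe)
$$
*have integral norm. Then $L'=M+Ow'$ is integral of valuation $v$, and $\delta(L')=\delta(L)$.*

*Proof.* By (1), for $u\notin e^\perp$ we have
$$
\operatorname{val}(M+Ou)=v+2\operatorname{val}h(u,e).\tag{9}
$$
So $\operatorname{val}L'=v$, and $L'$ is integral by (2). By Propositions 5 and 6,
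$$
\delta(M+Ou)=\sum_\Lambda c_\Lambda f_\Lambda(u),
$$
where $c_\Lambda=m_\Lambda-n_\Lambda$ if $\Lambda\supset M$, and $c_\Lambda=0$ otherwise.

Define the *level* of $\Lambda$ to be the largest $i$ with $p^{-i}e\in\Lambda$. Equivalently, $h(\Lambda^\vee,e)=p^iO$. The levels of the $\Lambda\supset M$ are bounded below, because $M$ contains a nonzero multiple of $e$.

Let $u$ have integral norm, with $\operatorname{val}h(u,e)=i$, and put $e_i=p^{-i}e$. We claim that *exactly one $\Lambda$ of level at least $i$ satisfies $u\in\Lambda^\vee$*. The lattice $\langle e_i,u\rangle$ is self-dual of rank two. It therefore lies in a unique vertex lattice $A(u)$, namely its sum with the maximal integral lattice of the orthogonal line. If $e_i\in\Lambda$ and $u\in\Lambda^\vee$, then $\Lambda+Ou$ is integral, so it equals $A(u)$ by (T1). By (T2), $\Lambda$ must then be
$$
\Lambda(u):=pA(u)^\vee+Oe_i=\{x\in A(u):h(x,e_i)\in pO\}.
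$$
Conversely, $e_i\in\Lambda(u)$ and $u\in\Lambda(u)^\vee$. This proves the claim.

The lattice $\Lambda(u)$ has level exactly $i$, and $f_{\Lambda(u)}(u)=1$. We obtain the triangular relation
$$
\delta(M+Ou)=c_{\Lambda(u)}+\sum_{\operatorname{level}(\Lambda)<i}c_\Lambda f_\Lambda(u).\tag{10}
$$
Every $\Lambda$ has the form $\Lambda(u)$. Indeed, the isotropic lines span $\Lambda^\vee/\Lambda$, so $\Lambda^\vee$ is generated by vectors $u$ of integral norm. For one of these, $\operatorname{val}h(u,e)$ equals the level of $\Lambda$.

For $i<0$, the left side of (10) vanishes, by (9) and the hypothesis. Induction on the level now gives $c_\Lambda=0$ for all $\Lambda$ of negative level. Taking $i=0$, we get
$$
\delta(L)=c_{\Lambda(w)},\qquad\delta(L')=c_{\Lambda(w')}.
$$
The lattice $L+Oe$ is integral and contains $e$ and $w$, so it lies in $A(w)$. Hence $M+Oe\subset\Lambda(w)=p\Lambda(w)^\vee$, and so $w'\in\Lambda(w)^\vee$. By the claim, $\Lambda(w')=\Lambda(w)$. ∎

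*Proof of the theorem.* We use induction on $v=\operatorname{val}L$. Lattices of negative valuation are not integral, which starts the induction. So let $L$ be integral, and assume the hypothesis of Lemma 7. Recall that the trace $\operatorname{tr}:O\to\mathbb Z_p$ is surjective.

*First move.* Choose any $e,M,w$ as in Lemma 7. For $\lambda\in O$, the vector $w+\lambda e$ has norm $h(w,w)+\operatorname{tr}\lambda$. Choose $\lambda$ so that this norm is $p$. By Lemma 7, we may thus assume that $L$ contains a vector $y$ of norm $p$.

*Second move.* The plane $y^\perp$ has determinant of even valuation, so it contains an isotropic vector $e\neq0$. Write $L=M+Ow$ as in Lemma 7 for this new $e$. Then $y\in M$.

If $h(w,y)$ is a unit, then $\langle y,w\rangle$ is self-dual, so $t(L)=1$ and we are done. Otherwise, note that $w+y/p$ has norm in $p^{-1}\mathbb Z_p$. Adding $\lambda e/p$ changes this norm by $p^{-1}\operatorname{tr}\lambda$. So we can choose $\lambda\in O$ such that
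$$
w'=w+\frac{y+\lambda e}{p}
$$
has integral norm. Now $h(w',y)=h(w,y)+1$ is a unit, so $t(M+Ow')=1$. Lemmas 7 and 1 give
$$
\delta(L)=\delta(M+Ow')=0.\qquad∎
$$

Since $\delta=0$, relation (10) now forces every $c_\Lambda$ to vanish. This determines the multiplicities.

**Corollary.** *For a lattice $M$ in a degenerate plane $P$, the one-cycle of $\mathcal Z(M)$ is*
$$
\sum_{\Lambda\supset M}\#\{M':M\subset M'\subset\Lambda\cap P\}\cdot[C_\Lambda].
$$

**Example.** Let $T=p\cdot1_3$, so that $L=\Lambda$ and $M=\Lambda\cap P$. The curve $C_\Lambda$ contributes $1-p^2$. There are $p$ other components of $\mathcal Z(M)$ meeting $\mathcal Z(w)$, one of multiplicity two and the rest of multiplicity one. The total is $2+p-p^2$, in agreement with the explicit formula of [T].
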